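\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Weyl}{\mathbb W^k}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathbf i}
\newcommand{\half}{\tfrac12}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Aut}{\operatorname{Aut}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Spectral theory for the attractive delta Bose gas on a half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

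\begin{abstract}
We prove an explicit Plancherel theorem for $k$ bosons on a half-line with attractive delta interaction and an arbitrary real Robin parameter. It shows that the Bethe ansatz is complete, lists all states bound to the wall, and gives their norms as products. The main step is a residue expansion for nested contour integrals with hyperoctahedral symmetry. Its Neumann case is the Pfaffian identity conjectured by Borodin, Bufetov and Corwin, which several replica computations for the half-space Kardar-Parisi-Zhang equation assume.

As an application we find the large time asymptotics, with constants, of every integer moment of the half-line stochastic heat equation at the wall, on both sides of the unbinding transition and at the transition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper diagonalizes the Hamiltonian
\begin{equation}\label{H}
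H=-\sum_{i=1}^k\partial_{x_i}^2-2\sum_{i<j}\delta(x_i-x_j),\qquad (\partial_{x_i}-a)\psi\big|_{x_i=0}=0,
\end{equation}
acting on symmetric functions of $x_1,\dots,x_k>0$. The particles attract one another, and the wall repels them if $a>0$ and attracts them if $a<0$. The semigroup $e^{-tH/2}$ governs the moments of a continuum directed polymer next to a wall, and thus the exponential moments of the half-space Kardar-Parisi-Zhang (KPZ) equation.

Bethe eigenfunctions in the presence of a wall go back to Gaudin \cite{Gaudin}. The problem is to decide which of them enter the spectral resolution, and with what weights. On the full line the particles bind into clusters whose spectral variables form \emph{strings}. On the half-line clusters can also bind to the wall, even to a repulsive one, and the resulting states can have repeated spectral variables.

We use the scheme that Borodin-Corwin-Petrov-Sasamoto \cite{BCPS} developed for the $q$-Boson system, itself adapted from Heckman-Opdam \cite{HO}. The inverse transform is written as a nested contour integral. Pushing the contours outward proves the inversion formula, and shrinking them produces the strings and the Plancherel measure. With a wall, the shrinking step has been the obstacle. It creates many residues which are not strings and which must cancel. Borodin-Bufetov-Corwin \cite[Conjecture 5.2]{BBC} predicted the outcome for integrands with no boundary poles.

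We carry out this step for every real $a$, boundary poles included. We shrink one contour at a time and describe each string by its two endpoints. In these coordinates a new variable interacts only with endpoints, and all cancellations come from one partial fraction identity.

\subsection{Main results}\label{mainsec}

Fix $a\in\R$. Let $W$ be the group of signed permutations acting on $\C^k$, and let $\Weyl=\{x_1>\dots>x_k>0\}$. Set
\[
\omega(\vec z)=\prod_{1\le A<B\le k}\frac{z_A-z_B}{z_A-z_B-1}\,\frac{z_A+z_B}{z_A+z_B-1}\prod_{j=1}^k\frac{z_j}{z_j+a},\qquad c(\vec z)=\frac1{\omega(-\vec z)}.
\]

\begin{definition}\label{Jdef}
Fix real numbers with $r_k>\max(0,-a)$ and $r_j>r_{j+1}+1$. A function $F$ is \emph{admissible} if, for some $R>r_1$ and $\delta>0$, it is holomorphic in the tube $\{\max_j|\Real z_j|<R\}$ and is $O\big(\prod_j(1+|z_j|)^{-1-\delta}\big)$ there. Define
\[
J_k(F)=2^k\int_{r_1+\ii\R}\frac{dz_1}{2\pi\ii}\cdots\int_{r_k+\ii\R}\frac{dz_k}{2\pi\ii}\,\omega(\vec z)F(\vec z),
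\qquad
(EF)(\vec z)=2^{-k}\sum_{\tau\in W}c(\tau\vec z)F(\tau\vec z).
\]
The \emph{Bethe function} $\Psi_{\vec z}(\vec x)$ is $E$ applied to $\vec z\mapsto e^{-\vec x\cdot\vec z}$. It is entire in $\vec z$, and $\Psi_{\vec z}(0)=k!$ (Section \ref{bethesec}).
\end{definition}

A \emph{pair} is a point $(u,u')\in\C^2$ such that $\lambda=u+u'$ is a positive integer. Its string is
\[
\vec z(u,u')=\big(u-\half,\;u-\tfrac32,\;\dots,\;\half-u'\big)\in\C^\lambda .
\]
Exchanging $u$ and $u'$ changes the string by a signed permutation. For a list $\vec u=(u_1,\dots,u_{2n})$ of $n$ pairs, $\vec z(\vec u)$ is the concatenation of their strings. For a list of any length put
\[
P(\vec u)=\prod_{i<j}\frac{u_i-u_j}{u_i+u_j}.
\]
For even length, Schur's identity says that this is the Pfaffian of the matrix $\big[\frac{u_i-u_j}{u_i+u_j}\big]$.

\begin{definition}\label{nudef}
For integers $m,l\ge0$ put
\[
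p_m=m+\half-a,\qquad v_l=l+\half+a,\qquad B(m,l)=\binom{2m-2a}{m}\binom{2l+2a}{l}.
\]
A \emph{boundary state} is a possibly empty list $D=(p_{m_1},v_{l_1},\dots,p_{m_d},v_{l_d})$ such that
\begin{equation}\label{interlace}
p_{m_1}>v_{l_1}>p_{m_2}>\dots>p_{m_d}>v_{l_d},\qquad\text{and}\qquad l_d=0\ \text{ or }\ l_d>-2a-1 .
\end{equation}
Its size and its mass are
\[
|D|=\sum_{i=1}^d(m_i+l_i+1),\qquad \mathfrak m(D)=P(D)\prod_{i=1}^dB(m_i,l_i).
\]
The \emph{Plancherel measure} $\nu_k$ on $\C^k/W$ is defined by
\begin{multline}\label{nu}
\int G\,d\nu_k=\sum_{D}\ \sum_{\lambda\vdash k-|D|}\frac{\mathfrak m(D)}{\Aut\lambda}\int_{\R^{\ell}}
G\big(\vec z(u_1,\bar u_1,\dots,u_\ell,\bar u_\ell,D)\big)
\prod_{i<j}\left|\frac{(u_i-u_j)(u_i-\bar u_j)}{(u_i+u_j)(u_i+\bar u_j)}\right|^2\\
\times\prod_{j=1}^{\ell}\left(\prod_{e\in D}\left|\frac{u_j-e}{u_j+e}\right|^2\ \prod_{n=0}^{\lambda_j-1}\frac{4s_j^2+n^2}{s_j^2+\big(a+n-\frac{\lambda_j-1}2\big)^2}\right)\frac{ds_j}{4\pi\lambda_j}.
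\end{multline}
Here $\ell$ is the number of parts of $\lambda$, $\Aut\lambda$ is the product of the factorials of their multiplicities, and $u_j=\lambda_j/2+\ii s_j$.
\end{definition}

By \eqref{interlace}, every factor of $\mathfrak m(D)$ is positive. Thus $\nu_k$ is a positive measure.

\begin{theorem}[proved in Section \ref{shrinksec}]\label{expansion}
For every real $a$ and every admissible $F$,
\[
J_k(F)=\int EF\,d\nu_k .
\]
\end{theorem}

At $a=0$ the boundary states can be absorbed into the choice of contours. This gives the identity conjectured in \cite{BBC}, with the coupling scaled to $1$.

\begin{corollary}[proved in Section \ref{bbcsec}]\label{bbc}
Let $a=0$, let $F$ be admissible, and let $\epsilon>0$ be small. Then
\begin{multline*}
\int_{r_1+\ii\R}\frac{dz_1}{2\pi\ii}\cdots\int_{r_k+\ii\R}\frac{dz_k}{2\pi\ii}\prod_{A<B}\frac{z_A-z_B}{z_A-z_B-1}\,\frac{z_A+z_B}{z_A+z_B-1}\,F(\vec z)\\
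=\sum_{\lambda\vdash k}\frac{(-1)^\ell}{\Aut\lambda}\int_{(\epsilon+\ii\R)^\ell}
\operatorname{Pf}\left[\frac{u_i-u_j}{u_i+u_j}\right]_{i,j=1}^{2\ell}\,(2^kEF)\big(\vec z(\vec u)\big)
\prod_{j=1}^\ell\frac{(w_j+\half)_{\lambda_j-1}}{4\,(w_j)_{\lambda_j}}\frac{dw_j}{2\pi\ii},
\end{multline*}
where $u_{2j-1}=\half-w_j$ and $u_{2j}=w_j+\lambda_j-\half$.
\end{corollary}

Our statement fixes two conventions. The $w$ contours pass to the right of the pole at $0$. Also, $F$ is holomorphic on both sides of the imaginary axis, since the right-hand side evaluates it on both. Remark \ref{twosided} shows that the second condition is needed.

\begin{theorem}[proved in Section \ref{plansec}]\label{plancherel}
For every real $a$, the transform
\[
(\mathcal Ff)(\vec z)=\int_{\Weyl}f(\vec x)\Psi_{\vec z}(\vec x)\,d\vec x
\]
extends to a unitary map from $L^2(\Weyl)$ onto $L^2(\nu_k)$. It carries $H$ to multiplication by $-\vec z\cdot\vec z$.
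\end{theorem}

\begin{corollary}[proved in Section \ref{boundsec}]\label{bound}
The operator $H$ has no singular continuous spectrum. The functions $\Psi_{\vec z(D)}$ with $|D|=k$ form an orthogonal basis of its pure point subspace, and
\[
\int_{\Weyl}\Psi_{\vec z(D)}(\vec x)^2\,d\vec x=\frac1{\mathfrak m(D)},\qquad
H\Psi_{\vec z(D)}=\Big(\frac k{12}-\frac13\sum_{e\in D}e^3\Big)\Psi_{\vec z(D)} .
\]
\end{corollary}

Finally, let $Z(t,x)$ solve the stochastic heat equation on the half-line,
\begin{equation}\label{she}
\partial_tZ=\half\partial_x^2Z+Z\xi,\qquad(\partial_x-a)Z\big|_{x=0}=0,\qquad Z(0,\cdot)=\delta_0,
\end{equation}
where $\xi$ is space-time white noise.

\begin{corollary}[proved in Section \ref{appsec}]\label{moments}
For every real $a$ and every integer $k\ge1$, as $t\to\infty$,
\[
e^{-t(k^3-k)/24}\,\mathbb E\big[Z(t,0)^k\big]\sim
\begin{cases}
\dfrac{2\,(k-1)!^3}{\big(a-\frac{k-1}2\big)_k^2\,\sqrt{2\pi}\,(kt)^{3/2}},&k<1+2a,\\[3ex]
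\dfrac{2\,(k-1)!}{\sqrt{2\pi kt}},&k=1+2a,\\[2.5ex]
(k-1-2a)_k\;e^{tk(k-1-2a)^2/8},&k>1+2a.
\end{cases}
\]
\end{corollary}

\subsection{Motivations}

Three lines of earlier work lead to these results.

\subsubsection{The replica method near a wall}
Kardar \cite{Kardar} used the ground state of \eqref{H} to predict that disorder unbinds a polymer from an attractive wall. The exponential rates in Corollary \ref{moments} are his. Gueudr\'e-Le Doussal \cite{GLD} found the weights of the bulk strings for a hard wall, and Krajenbrink-Le Doussal \cite{KLD} treated a Robin wall. De Nardis-Krajenbrink-Le Doussal-Thiery \cite{DKLT} described states bound to the wall and their contribution to the moments, for all $a$. That paper is the closest predecessor of \eqref{nu}. These are physics derivations, and they do not prove completeness.

The moments of $Z$ grow too fast to determine its law, so our results justify the moment expansions in such computations but not their later resummation. Rigorous Pfaffian formulas for the law of $Z(t,0)$ were found by another route in \cite{IMS}. At $a=-\half$, Lin \cite{Lin} computed the Lyapunov exponents of all positive orders.

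\subsubsection{Nested contour integrals}
The integral $J_k$ was proposed as a formula for the moments of \eqref{she} in \cite{BBC}. Barraquand-Corwin \cite{BC} derived such formulas rigorously from a duality for half-line ASEP. Tracy-Widom \cite{TW} gave related formulas for the propagator. The conjecture of \cite{BBC} converts nested integrals into sums over strings, and it is used for that purpose in \cite{BBC,BKLD}. Its full-line counterpart was proved by induction in \cite[Proposition 3.2.1]{BorCor} and by listing all residues in \cite{BCPS}. Our induction is a descendant of the first of these proofs.

\subsubsection{Hecke algebras}
Heckman-Opdam \cite{HO} proved a Plancherel theorem for every root system when all couplings are attractive, which here means $a\le0$. Their measure involves constants attached to residual points, and these are not evaluated in general. Formula \eqref{nu} gives all of them in type $B$, including which ones vanish. It also covers $a>0$, where the couplings have opposite signs.

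For affine Hecke algebras, which are the lattice analog, the Plancherel measure, discrete series and formal degrees are treated by representation theory in \cite{Opdam,OS,CK,CKK}. Residue expansions for general root systems with equal couplings arise for Eisenstein series \cite{DHO,KO}. From this theory we use only the Coxeter relations \eqref{T}. The idea of using them to reduce to invariant integrands also comes from it.

\subsection{Notation}
We write $\vec x\cdot\vec z=\sum_jx_jz_j$, without conjugation, and $(w)_n=w(w+1)\cdots(w+n-1)$. Vertical lines are oriented upward. \emph{Invariant} means $W$-invariant.

The positive roots are the linear forms $\alpha=z_A\pm z_B$ with $A<B$, for which we set $\kappa_\alpha=1$, and $\alpha=z_j$, for which we set $\kappa_\alpha=-a$. Thus
\[
\omega=\prod_{\alpha>0}\frac{\alpha}{\alpha-\kappa_\alpha},\qquad c=\prod_{\alpha>0}\frac{\alpha+\kappa_\alpha}{\alpha}.
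\]
The simple roots are $\alpha_i=z_i-z_{i+1}$ for $i<k$ and $\alpha_k=z_k$. We write $\kappa_i=\kappa_{\alpha_i}$. The reflection $\sigma_i\in W$ negates $\alpha_i$ and permutes the other positive roots, preserving $\kappa$.

\subsection{Outline}
Section \ref{bethesec} establishes the basic properties of $E$, $J_k$ and $\Psi$. Section \ref{plansec} proves the inversion formula and deduces the Plancherel theorem from Theorem \ref{expansion}. Section \ref{appsec} treats the stochastic heat equation. Section \ref{shrinksec} proves Theorem \ref{expansion} and Corollary \ref{bbc}, and depends only on Section \ref{bethesec}.

\section{Coordinate Bethe ansatz}\label{bethesec}

\subsection{The Hamiltonian and its boundary conditions}
We identify symmetric functions with functions on $\Weyl$. We define $H$ as the self-adjoint operator of the form
\[
\mathfrak q(f,f)=\int_{\Weyl}|\nabla f|^2-\sum_{i<k}\int_{x_i=x_{i+1}}|f|^2+a\int_{x_k=0}|f|^2,\qquad f\in H^1(\Weyl).
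\]
Each face carries Lebesgue measure in its $k-1$ free coordinates. The trace inequality shows that $\mathfrak q$ is closed and bounded below. By Green's formula, $H$ is $-\Delta$ with the boundary conditions
\begin{equation}\label{bc}
(\partial_i-\partial_{i+1}+1)\psi\big|_{x_i=x_{i+1}}=0\quad(i<k),\qquad(\partial_k-a)\psi\big|_{x_k=0}=0 .
\end{equation}

\subsection{Symmetrization}

\begin{lemma}\label{kill}
Let $F=(\alpha_i-\kappa_i)G$, where $G$ is holomorphic in a tube and $\sigma_i$-invariant. Then $EF=0$. If $F$ is admissible, then also $J_k(F)=0$.
\end{lemma}

\begin{proof}
Both $cF$ and $\omega F$ are odd under $\sigma_i$. The first fact gives $EF=0$. The function $\omega F$ has no pole at $\alpha_i=\kappa_i$. If $i<k$, we may therefore move $z_{i+1}$ to the right onto the contour of $z_i$. If $i=k$, we may move $z_k$ onto $\ii\R$. No pole is crossed in either case, and the new integral vanishes by oddness.
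\end{proof}

Consider the operators
\begin{equation}\label{T}
T_iF=\sigma_iF+\kappa_i\,\frac{F-\sigma_iF}{\alpha_i},\qquad1\le i\le k .
\end{equation}
They satisfy the Coxeter relations of $W$, so $\sigma_i\mapsto T_i$ extends to a representation $\tau\mapsto T_\tau$ \cite{Gutkin,Lusztig}; see also \cite{HO}. They preserve holomorphy in a tube. By Cauchy's estimates they also preserve boundedness and admissibility, after the tube is made slightly narrower.

\begin{proposition}\label{sym}
We have $E=2^{-k}\sum_\tau T_\tau$. If $F$ is invariant, then $EF=k!\,F$. If $F$ is admissible, then $EF$ is admissible and $J_k(EF)=k!\,J_k(F)$.
\end{proposition}

\begin{proof}
The sum $\sum_\tau c(\tau\vec z)$ is an anti-invariant polynomial divided by $\prod_{\alpha>0}\alpha$, so it is a polynomial. It tends to $|W|=2^kk!$ at infinity in generic directions, so it equals $|W|$. This proves the second claim.

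We have $F-T_iF=(\alpha_i-\kappa_i)(F-\sigma_iF)/\alpha_i$. By Lemma \ref{kill}, neither $EF$ nor $J_k(F)$ changes when $F$ is replaced by $T_iF$, or by $\tilde F=|W|^{-1}\sum_\tau T_\tau F$. The same formula shows that a function fixed by every $T_i$ is invariant. Hence $EF=E\tilde F=k!\,\tilde F$, and the other claims follow.
\end{proof}

\subsection{Eigenfunctions}

\begin{proposition}\label{eig}
The function $\Psi_{\vec z}(\vec x)$ is entire in $(\vec x,\vec z)$ and invariant in $\vec z$. It satisfies \eqref{bc} and $\Psi_{\vec z}(0)=k!$. For every invariant polynomial $\pi$,
\[
\pi(\partial_{\vec x})\Psi_{\vec z}=\pi(\vec z)\Psi_{\vec z}.
\]
For $\vec z$ in the support of $\nu_k$ and $\vec x$ in a bounded subset of $\R^k$, it is real and uniformly bounded.
\end{proposition}

\begin{proof}
Apply the $i$th operator in \eqref{bc} to $e^{-\vec x\cdot\vec z}$ and restrict to the corresponding face. The result is $-(\alpha_i-\kappa_i)$ times a $\sigma_i$-invariant function of $\vec z$, so Lemma \ref{kill} gives \eqref{bc}. On the support of $\nu_k$, the real part of $\vec z$ is bounded and the complex conjugate of $\vec z$ lies in $W\vec z$. The rest follows from Proposition \ref{sym} and the definition of $E$.
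\end{proof}

\section{Plancherel formulas}\label{plansec}

\subsection{The transform and its inverse}
For $f\in C_c^\infty(\Weyl)$, the function $\mathcal Ff$ is $E$ applied to the Laplace transform of $f$. It is therefore entire, invariant and admissible.

\begin{proposition}\label{inversion}
For $f\in C_c^\infty(\Weyl)$ and $\vec x\in\Weyl$,
\[
f(\vec x)=J_k\big(e^{-\vec x\cdot\vec z}\,\mathcal Ff\big)=\int\Psi_{\vec z}(\vec x)\,(\mathcal Ff)(\vec z)\,d\nu_k(\vec z).
\]
\end{proposition}

\begin{proof}
The second equality is Theorem \ref{expansion}. For the first, replace $\tau$ by $-\tau$ in the sum defining $\Psi$. The middle expression becomes
\[
\sum_{\tau\in W}\int_{\vec r+\ii\R^k}\frac{d\vec z}{(2\pi\ii)^k}\prod_{\alpha>0,\ \tau\alpha<0}\frac{\alpha(\vec z)+\kappa_\alpha}{\alpha(\vec z)-\kappa_\alpha}\int_{\Weyl}f(\vec y)\,e^{-(\vec x-\tau^{-1}\vec y)\cdot\vec z}\,d\vec y .
\]
The term $\tau=\mathrm{id}$ is $f(\vec x)$ by Fourier inversion.

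Let $\tau\ne\mathrm{id}$. For $\vec y_0\in\Weyl$, the vector $\vec\theta=\vec x-\tau^{-1}\vec y_0$ is nonzero, because the two points lie in different open chambers. Using a partition of unity, we may assume that $f$ is supported so close to $\vec y_0$ that $(\vec x-\tau^{-1}\vec y)\cdot\vec\theta\ge|\vec\theta|^2/2$ on its support. Every root in the product has $\alpha(\vec\theta)>0$. So we can shift $\vec r$ to $\vec r+b\vec\theta$, for any $b>0$, without meeting a pole, and the product stays bounded. Integrating by parts in $\vec y$ shows that the term is $O(b^{C}e^{-b|\vec\theta|^2/2})$. Letting $b\to\infty$ shows that it is zero.
\end{proof}

\subsection{Completeness}

\begin{proof}[Proof of Theorem \ref{plancherel}]
Multiply the formula of Proposition \ref{inversion} by $\overline{f(\vec x)}$ and integrate. Since $\Psi$ is real on the support of $\nu_k$, we get $\|f\|=\|\mathcal Ff\|$. Thus $\mathcal F$ extends to an isometry. By approximation, it is given by the defining integral on every compactly supported $L^2$ function.

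If $f$ is in the domain of $H$ and has bounded support, then Green's formula and Proposition \ref{eig} give $\mathcal FHf=-(\vec z\cdot\vec z)\mathcal Ff$. Such functions form a core. Indeed, a smooth radial cutoff $\phi$ has zero normal derivative on every face, so
\[
H(\phi f)=\phi Hf-2\nabla\phi\cdot\nabla f-f\Delta\phi
\]
for every $f$ in the domain, and we may dilate $\phi$. Hence $\mathcal F$ intertwines $H$ with multiplication by the real function $-\vec z\cdot\vec z$.

It remains to show that $\mathcal F$ is onto. Its range is closed. For $t>0$, an invariant polynomial $\pi$ and $f\in C_c^\infty(\Weyl)$, the range contains
\[
\mathcal F\big(e^{-tH}\pi(\partial)f\big)=e^{t\vec z\cdot\vec z}\,\pi(\vec z)\,\mathcal Ff .
\]
Let $f$ run through probability densities concentrating at the origin. By dominated convergence, the range contains $e^{t\vec z\cdot\vec z}\pi(\vec z)$.

For $\pi$ with real coefficients, these functions span an algebra of real continuous functions on the support of $\nu_k$ in $\C^k/W$. They vanish at infinity, separate points, and have no common zero. If $G\in L^2(\nu_k)$ is orthogonal to the range, then the finite measure $Ge^{\vec z\cdot\vec z}\nu_k$ annihilates this algebra. The Stone-Weierstrass theorem gives $G=0$.
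\end{proof}

\subsection{Bound states and their norms}\label{boundsec}
For any list of pairs $\vec u$, the product over each string telescopes to give
\begin{equation}\label{telescope}
\prod_{z\in\vec z(\vec u)}\frac{(\eta+\half)^2-z^2}{(\eta-\half)^2-z^2}=\prod_i\frac{\eta+u_i}{\eta-u_i}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{bound}]
On a component of \eqref{nu} with $\ell\ge1$, the function $-\vec z\cdot\vec z$ is a constant plus $\sum_j\lambda_js_j^2$. These components give absolutely continuous spectrum. The other components are atoms at the points $\vec z(D)$ with $|D|=k$.

Distinct boundary states give distinct orbits. Indeed, any two entries of $D$ have positive sum, so \eqref{telescope} recovers the nonzero entries of $D$ from the orbit of $\vec z(D)$. Parity decides whether $0$ is an entry. Hence the atom at $\vec z(D)$ has mass exactly $\mathfrak m(D)$.

The adjoint of $\mathcal F$ sends the indicator of this atom to $\mathfrak m(D)\Psi_{\vec z(D)}$. Unitarity gives the orthogonality and the norm. The eigenvalue follows from $\vec z(\vec u)\cdot\vec z(\vec u)=\sum_i(u_i^3/3-u_i/12)$.
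\end{proof}

\begin{example}
Let $a=-\frac34$ and $D=(p_0,v_1)=(\frac54,\frac34)$. Then $k=2$, $\mathfrak m(D)=\frac18$, and
\[
\Psi_{\vec z(D)}=-6e^{-(3x_1-x_2)/4}+12e^{-(3x_1+x_2)/4}-4e^{-(x_1+3x_2)/4}.
\]
Direct integration of its square over $x_1>x_2>0$ gives $8$.

For $-\half<a<0$, the list $(p_1,v_1,p_0,v_0)$ is a boundary state of four particles. Its spectral variables $(1-a,-a,-1-a,-a)$ are not distinct. At $a=-\half$, the bound states of $k$ particles correspond to the partitions of $k$ into distinct parts.
\end{example}

\section{Applications of Plancherel formulas}\label{appsec}

\subsection{Moments of the stochastic heat equation}
Let $g_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$, and let $K_t(x,y)$ be the heat kernel of $\half\partial_x^2$ on the half-line with Robin parameter $a$. On bounded time intervals it satisfies the standard bound $0\le K_t(x,y)\le Cg_t(x-y)$. By the solution of \eqref{she} we mean the Wiener chaos series solving
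\[
Z(t,x)=K_t(x,0)+\int_0^t\!\int_0^\infty K_{t-s}(x,y)Z(s,y)\,\xi(ds\,dy);
\]
see \cite{Parekh}. The first equality below is the formula of \cite{BBC,BC}. We include a direct proof which covers every real $a$.

\begin{proposition}\label{momentformula}
For $t>0$ and $x_1\ge\dots\ge x_k\ge0$,
\[
\mathbb E\prod_{i=1}^kZ(t,x_i)=J_k\big(e^{t\vec z\cdot\vec z/2-\vec x\cdot\vec z}\big)=\int e^{t\vec z\cdot\vec z/2}\,\Psi_{\vec z}(\vec x)\,d\nu_k(\vec z).
\]
\end{proposition}

\begin{proof}
The second equality is Theorem \ref{expansion}. For the first, fix a bounded time interval. We show that both sides, extended symmetrically, satisfy $|U(t,\vec x)|\le C\prod_ig_t(x_i)$ and
\begin{equation}\label{duhamel}
U(t,\vec x)=\prod_iK_t(x_i,0)+\sum_{i<j}\int_0^tds\int_{\R_+^k}\prod_nK_{t-s}(x_n,y_n)\,\delta(y_i-y_j)\,U(s,\vec y)\,d\vec y .
\end{equation}

The formula for the Brownian bridge density gives
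\begin{gather*}
\int_0^\infty K_{t-s}(x,y)g_s(y)\,dy\le Cg_t(x),\\
\int_0^\infty K_{t-s}(x,y)K_{t-s}(x',y)g_s(y)^2\,dy\le C\sqrt{\frac t{s(t-s)}}\;g_t(x)g_t(x').
\end{gather*}
The $n$th iterate of the kernel $C\sqrt{t/(s(t-s))}$, applied to $1$, is at most $C'^nt^{n/2}/\Gamma(\frac{n+1}2)$. So \eqref{duhamel} has at most one solution with the stated bound. The same estimate bounds the squared $L^2$ norm of the $n$th chaos of $Z(t,x)/g_t(x)$. By hypercontractivity and H\"older's inequality, the moments obey the stated bound.

For fixed $t$, the processes $s\mapsto\int K_{t-s}(x_i,y)Z(s,y)\,dy$ are martingales running from $K_t(x_i,0)$ to $Z(t,x_i)$. Their cross variations have densities $\int K_{t-s}(x_i,y)K_{t-s}(x_j,y)Z(s,y)^2dy$. It\^o's formula for their product shows that the moments satisfy \eqref{duhamel}.

Now let $U$ be the nested integral. It solves the heat equation in $\Weyl$, and it satisfies \eqref{bc} by Lemma \ref{kill}. Choose $r_j=x_j/t+(k-j+1)b/\sqrt t$ with $b$ large. Then $\omega$ is bounded on the contours. This gives the stated bound, and Gaussian decay of the derivatives of $U$. On the same contours, rescaling gives $t^{k/2}U(t,\sqrt t\,\vec x)\to\prod_i2g_1(x_i)$ as $t\to0$. Thus $U(t,\cdot)$ tends to the unit mass at the origin of $\R_+^k$. By \eqref{bc}, the symmetric extension solves $\partial_tU=\half\Delta U+\sum_{i<j}\delta(x_i-x_j)U$ with the Robin condition. Duhamel's formula gives \eqref{duhamel}.
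\end{proof}

\subsection{The unbinding transition}

\begin{proof}[Proof of Corollary \ref{moments}]
By Proposition \ref{momentformula}, $\mathbb E[Z(t,0)^k]=k!\int e^{t\vec z\cdot\vec z/2}d\nu_k$.

Suppose $k\le1+2a$. A nonempty boundary state has $m_1>l_1+2a\ge k-1$, so none occurs in \eqref{nu}. On the component $\lambda$,
\[
\vec z\cdot\vec z=\sum_j\Big(\frac{\lambda_j^3-\lambda_j}{12}-\lambda_js_j^2\Big).
\]
So $\lambda=(k)$ dominates the other components by an exponential factor. It contributes
\[
\frac{(k-1)!}{4\pi}\,e^{t(k^3-k)/24}\int_\R e^{-kts^2/2}\prod_{n=0}^{k-1}\frac{4s^2+n^2}{s^2+(a+n-\frac{k-1}2)^2}\,ds .
\]
As $s\to0$, the product is asymptotic to $4s^2(k-1)!^2/(a-\frac{k-1}2)_k^2$ if $k<1+2a$, and tends to $4$ if $k=1+2a$. Laplace's method gives the first two cases.

Suppose $k>1+2a$. Then $D=(p_{k-1},v_0)$ is a boundary state, with $\vec z(D)=(k-1-a,\dots,-a)$. The function $e^{-\vec x\cdot\vec z(D)}$ satisfies \eqref{bc}. It decays exponentially in $\Weyl$, since all partial sums of $\vec z(D)$ are positive. A positive eigenfunction is the unique ground state, by the Perron-Frobenius theorem. Dominated convergence then gives
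\[
\mathbb E[Z(t,0)^k]\sim k!\,\mathfrak m(D)\,e^{t\vec z(D)\cdot\vec z(D)/2}.
\]
Here $k!\,\mathfrak m(D)=(k-1-2a)_k$ and $\vec z(D)\cdot\vec z(D)=\frac{k^3-k}{12}+\frac k4(k-1-2a)^2$.
\end{proof}

\section{Shrinking nested contours}\label{shrinksec}

By Proposition \ref{sym}, Theorem \ref{expansion} is equivalent to
\begin{equation}\label{goal}
J_k(F)=k!\int F\,d\nu_k\qquad\text{for all invariant admissible }F.
\end{equation}
We first rewrite $\nu_k$ so that bulk and boundary strings appear on the same footing. We then prove \eqref{goal} by induction when $2a\notin\Z$, and obtain the remaining values of $a$ as limits. Until Section \ref{limitsec} we assume $2a\notin\Z$.

\subsection{A measure on pairs}
For a pair with $u+u'=\lambda$, set
\[
\rho(u,u')=\frac12\,\frac{\prod_{j=1}^{2\lambda-1}(2u-j)}{\prod_{z\in\vec z(u,u')}(z^2-a^2)} .
\]
Comparing factors gives
\begin{equation}\label{rho}
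\rho(u',u)=-\rho(u,u'),\qquad\rho(u,u')=4y\,\rho(u,-y)\,\rho(y,u'),
\end{equation}
where the second identity holds whenever $(u,-y)$ and $(y,u')$ are pairs.

The poles of $u\mapsto\rho(u,\lambda-u)$ are simple. They lie at $p_m$ and $v_l$ with $m+l+1=\lambda$, and
\begin{equation}\label{res}
\Res_{u=p_m}\rho(u,\lambda-u)=\Res_{u=v_l}\rho(u,\lambda-u)=\half B(m,l).
\end{equation}
Indeed, at $u=p_m$ the string consists of the points $j-a$ with $-l\le j\le m$. So the first residue is
\[
\frac12\,\frac{\prod_{j=-2l}^{2m}(j-2a)}{(-1)^l\,l!\,m!\prod_{j=-l}^m(j-2a)}=\half B(m,l).
\]
The second follows by antisymmetry.

Call $l\ge0$ \emph{allowed} if $l=0$ or $l>-2a-1$. Let $\chi(m,l)=1$ if $m,l\ge0$, $l$ is allowed and $p_m>v_l$. Let $\chi(m,l)=0$ otherwise. Define a complex measure $\mu$ on pairs by
\begin{equation}\label{mu}
\int h\,d\mu=\sum_{\lambda\ge1}\int_{\lambda/2+\ii\R}\rho(u,\lambda-u)\,h(u,\lambda-u)\frac{du}{2\pi\ii}+\sum_{m,l}\chi(m,l)B(m,l)\,h(p_m,v_l).
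\end{equation}
We record two facts about its support.
\begin{itemize}
\item[(S1)] Every endpoint has positive real part, with the possible exception of $v_0$.
\item[(S2)] The entries of a string of length $\lambda$ satisfy $|\Real z|\le\lambda-1+\max(0,-a)$.
\end{itemize}
For the atoms, these follow from $p_m>|v_l|$ and from $v_l>l/2$ for allowed $l\ge1$.

\begin{lemma}\label{pairform}
For invariant admissible $F$,
\begin{equation}\label{pairformeq}
\int F\,d\nu_k=\sum_{n\ge0}\frac1{n!}\int_{u_1+\dots+u_{2n}=k}P(\vec u)\,F(\vec z(\vec u))\,d\mu^{\otimes n}(\vec u).
\end{equation}
\end{lemma}

\begin{proof}
The function $P$ is antisymmetric, so it is unchanged when pairs are permuted. For $u=\lambda/2+\ii s$, grouping factors symmetrically about the center of the string gives
\[
\rho(u,\bar u)\,\frac{u-\bar u}{u+\bar u}=\frac1{2\lambda}\prod_{n=0}^{\lambda-1}\frac{4s^2+n^2}{s^2+(a+n-\frac{\lambda-1}2)^2}.
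\]
The other factors of $P$ involving $u$ or $\bar u$ give the absolute values in \eqref{nu}.

Consider the terms with $d$ atoms. They vanish unless the $m$'s are distinct and the $l$'s are distinct. Fix $m_1>\dots>m_d$ and allowed $l_1>\dots>l_d$, and sum over the ways to match them. The orbit of $\vec z$ and the product of the $B$'s do not depend on the matching, while $P$ changes by its sign. The sum therefore produces the factor
\[
\det\big[\one_{p_{m_i}>v_{l_j}}\big]_{i,j=1}^d .
\]
Row $i$ is the indicator of $\{j\ge j_i\}$, where $j_1\le\dots\le j_d$. So the determinant is $1$ if $j_i=i$ for all $i$, and is $0$ otherwise. The first alternative is the chain of inequalities in \eqref{interlace}. That chain already forces $l_1,\dots,l_{d-1}$ to be allowed.
\end{proof}

The cancellations come from the following elementary lemma.

\begin{lemma}\label{fractions}
Let $\vec u$ have even length, and let $Q_i(\vec u)$ be $(-1)^{i-1}$ times $P$ of the list with $u_i$ removed. Then
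\begin{gather}
P(\vec u)\prod_i\frac{\eta+u_i}{\eta-u_i}=P(-\eta,\vec u)=P(\vec u)+\sum_i\frac{2u_i\,Q_i(\vec u)}{\eta-u_i},\label{pf}\\
\sum_i\big(u_i-\half-a\big)Q_i(\vec u)=P(\vec u)\sum_iu_i.\label{sumrule}
\end{gather}
\end{lemma}

\begin{proof}
The first line is the definition of $P$, followed by the partial fraction expansion in $\eta$. Setting $\eta=0$ gives $\sum_iQ_i=0$. The coefficient of $\eta^{-1}$ at infinity gives $\sum_iu_iQ_i=P\sum_iu_i$.
\end{proof}

\subsection{The induction}\label{indsec}
The case $k=0$ of \eqref{goal} is trivial. Assume that it holds for $k-1$. Step 1 writes the desired answer as a sum over lists with one marked endpoint. Steps 2 and 3 bring $J_k(F)$ to the same form by two contour shifts. Step 4 compares coefficients.

Every integrand below is $F$ times a function which is bounded on the contours. To see this, combine $\rho(u,u')=O(|u|^{-1})$ with the linear factor that accompanies it. Also combine the two factors of $P$ which link an endpoint to a conjugate pair. No pole lies on a contour, because $2a\notin\Z$. The decay of $F$ therefore justifies Fubini's theorem and the contour shifts.

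\smallskip
\noindent{\bf Step 1: Marking an endpoint.}
Let $\vec y$ be a list of $n$ pairs with $\lambda:=k-\sum_iy_i\ge1$. For a pair with $u+u'=\lambda$, put
\[
h(u,u')=P(u',\vec y)\,F\big(\vec z(u,u',\vec y)\big),\qquad g(u,u')=2\big(u-\half-a\big)\rho(u,u').
\]
The marked endpoint $u$ is absent from the factor $P$. For real $b$, and for $m+l+1=\lambda$, put
\[
I(b)=\int_{b+\ii\R}(gh)(u,\lambda-u)\frac{du}{2\pi\ii},\qquad
\begin{aligned}
X_{m,l}&=(m-2a)\,B(m,l)\,h(p_m,v_l),\\
Y_{m,l}&=-l\,B(m,l)\,h(v_l,p_m).
\end{aligned}
\]
Write $\langle\,\cdot\,\rangle$ for the operation $\sum_n\frac1{n!}\int\cdot\;d\mu^{\otimes n}(\vec y)$ over all such lists.

Multiply \eqref{pairformeq} by $k=\sum_iu_i$ and apply \eqref{sumrule}. By symmetry we may move the pair containing $u_i$ to the front, which turns $1/n!$ into $1/(n-1)!$. By \eqref{rho}, the two endpoints of a bulk pair contribute equally. We obtain
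\begin{equation}\label{target}
k\int F\,d\nu_k=\Big\langle I\big(\tfrac\lambda2\big)+\sum_{m+l+1=\lambda}\chi(m,l)\,(X_{m,l}+Y_{m,l})\Big\rangle .
\end{equation}
We must show that $J_k(F)/(k-1)!$ equals the right-hand side.

\smallskip
\noindent{\bf Step 2: Shifting the outermost contour.}
Fix $z_1\in r_1+\ii\R$. The function
\[
(z_2,\dots,z_k)\mapsto F(\vec z)\prod_{j\ge2}\frac{z_1^2-z_j^2}{(z_1-1)^2-z_j^2}
\]
is invariant. It is admissible for $r_2,\dots,r_k$, since $r_1-1>r_2$. Apply the inductive hypothesis, Lemma \ref{pairform}, and \eqref{telescope} with $\eta=z_1-\half$. By \eqref{pf}, the result is
\[
\frac{J_k(F)}{(k-1)!}=\sum_n\frac1{n!}\int_{\sum u_i=k-1}d\mu^{\otimes n}(\vec u)\int_{r_1+\ii\R}\frac{dz_1}{2\pi\ii}\,\frac{2z_1}{z_1+a}\,P\big(\half-z_1,\vec u\big)F\big(z_1,\vec z(\vec u)\big).
\]

Move $z_1$ to $\ii\R$. Since $g(\half+z_1,\half-z_1)=2z_1/(z_1+a)$, the new integral is $I(\half)$ with $\vec y=\vec u$ and $\lambda=1$. The pole $z_1=-a$ is crossed exactly when $a<0$, that is, when $\chi(0,0)=1$. Its residue is $X_{0,0}$. Since $Y_{0,0}=0$, we have found exactly the terms of \eqref{target} with $\lambda=1$.

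The other poles are at $z_1=u_i+\half$. By (S2) they lie to the left of $r_1+\ii\R$, so they are crossed exactly when $\Real u_i>-\half$. Taking the residue lengthens a string by replacing the endpoint $u_i$ with $u=u_i+1$. We mark this endpoint, call its partner $u'$, and call the remaining pairs $\vec y$. By \eqref{pf}, the residue is $\pm\gamma(u)h(u,u')$, where
\[
\gamma(u)=2(u-1)\,\frac{2u-1}{u-\half+a}.
\]
The sign is $+$ if $u_i$ is the first entry of its pair, and $-$ if it is the second.

The second identity in \eqref{rho}, with $y=u-1$, gives $2\gamma(u)\rho(u-1,u')=g(u,u')$. Taking residues gives
\[
\gamma(p_m)B(m-1,l)=(m-2a)B(m,l)\quad(m\ge1),\qquad\gamma(v_l)B(m,l-1)=l\,B(m,l)\quad(l\ge1).
\]
Finally, $v_{l-1}>-\half$ means $l>-a$. So these residues add up to
\begin{equation}\label{afterone}
\Big\langle\one_{\lambda\ge2}\Big(I\big(\tfrac{\lambda+1}2\big)+\sum_{m+l+1=\lambda}\big[\chi(m-1,l)\,X_{m,l}+\chi(m,l-1)\,\one_{l>-a}\,Y_{m,l}\big]\Big)\Big\rangle .
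\end{equation}

\smallskip
\noindent{\bf Step 3: Centering the longer string.}
In $I(\frac{\lambda+1}2)$, move $u$ to $\lambda/2+\ii\R$ with $\vec y$ fixed. The entries of the moving string keep $|\Real z|\le\lambda/2\le k-1$, so $F$ stays holomorphic. By \eqref{res}, the poles of $g$ contribute
\begin{equation}\label{gpoles}
\sum_{m+l+1=\lambda}\big[\one_{0<p_m-v_l<1}\,X_{m,l}-\one_{0<v_l-p_m<1}\,Y_{m,l}\big].
\end{equation}

The poles of $h$ are at $u'=-y_i$, and $\Real u'$ moves from $\frac{\lambda-1}2$ to $\frac\lambda2$. By (S1), such a pole is crossed only if $y_i=v_0$. It lies at $u=v_\lambda$, and it is crossed exactly when $-2a-1<\lambda<-2a$.

Suppose that this inequality holds. Then $a<0$, so $\chi(m,0)=1$ for every $m\ge0$. If $v_0$ occurs twice in $\vec y$, then $h$ vanishes identically. Otherwise we move its pair to the front and write $\vec y=(p_m,v_0,\vec y\,')$, which again lowers the factorial by one. At $u'=-v_0$, the factors linking $u'$ and $v_0$ to $\vec y\,'$ cancel, and those linking them to $p_m$ give $-1$. Hence
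\[
\Res_{u=v_\lambda}P(\lambda-u,p_m,v_0,\vec y\,')=-2v_0\,P(p_m,\vec y\,').
\]
Up to a signed permutation, the strings of $(v_\lambda,-v_0)$ and $(p_m,v_0)$ join into the string of $(v_\lambda,p_m)$. Including the mass $B(m,0)$ of the atom, the numerical factor is
\[
-2v_0\,g(v_\lambda,-v_0)\,B(m,0)=-\lambda\cdot4v_0\,\rho(v_\lambda,-v_0)\,B(m,0)=-\lambda\,B(m,\lambda).
\]
The last equality follows by taking residues in \eqref{rho}. So this residue is the term $Y_{m,\lambda}$ for the shorter list $\vec y\,'$. In total, the poles of $h$ contribute
\begin{equation}\label{hpoles}
\Big\langle\sum_{m+l+1=\lambda}\one_{l\ge2}\,\one_{-2a-1<l<-2a}\,Y_{m,l}\Big\rangle .
\end{equation}

\smallskip
\noindent{\bf Step 4: Comparing coefficients.}
The integrals now agree with those in \eqref{target}. Since $Y_{m,0}=0$, equations \eqref{afterone}, \eqref{gpoles} and \eqref{hpoles} reduce the claim to
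\begin{align}
\chi(m,l)&=\chi(m-1,l)+\one_{0<p_m-v_l<1}&&(m+l\ge1),\label{chi1}\\
\chi(m,l)&=\chi(m,l-1)\one_{l>-a}-\one_{0<v_l-p_m<1}+\one_{l\ge2}\one_{-2a-1<l<-2a}&&(l\ge1).\label{chi2}
\end{align}
Recall that $p_m-v_l=m-l-2a$ is not an integer.

Consider \eqref{chi1}. If $l$ is not allowed, then $p_m-v_l>1$, and all terms vanish. If $l$ is allowed and $m\ge1$, the identity is immediate. If $l$ is allowed and $m=0$, then $l\ge1$, so $p_0-v_l<1$, and the identity holds again.

Consider \eqref{chi2}. If $l>-2a$, then $l$ and $l-1$ are allowed and $l>-a$. The identity reads
\[
\one_{p_m>v_l}=\one_{p_m>v_l-1}-\one_{0<v_l-p_m<1},
\]
which is true. If $l<-2a$, then $p_m>v_l$. The left side is $\one_{l>-2a-1}$, and the middle term vanishes. Moreover $l-1$ is allowed only when $l=1$, so the first term on the right is $\one_{l=1}\one_{l>-2a-1}$. Adding the last term gives the left side.

This proves \eqref{goal} for $2a\notin\Z$.

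\subsection{The remaining values of the boundary parameter}\label{limitsec}
Let $2a_0\in\Z$. Fix the contours and an invariant admissible $F$, and let $a$ increase to $a_0$. The left side of \eqref{goal} is continuous in $a$.

For $a$ slightly less than $a_0$, the indices $(m_i,l_i)$ of boundary states of size at most $k$ do not depend on $a$. They are those which satisfy \eqref{interlace} at $a_0$, except that the equalities $p_{m_i}=v_{l_i}$ are also permitted. Any two entries of such a list still have positive sum at $a_0$. So $\mathfrak m(D)$ is continuous at $a_0$, and it tends to zero if one of these equalities holds.

In the density \eqref{nu}, a denominator can approach zero only if it has the form
\[
s_j^2+\Big(a+n-\frac{\lambda_j-1}2\Big)^2,\qquad0\le n\le\lambda_j .
\]
The value $n=\lambda_j$ comes from $|u_j+v_0|^2$. For each $j$, at most one $n$ makes the bracket vanish at $a_0$, and the numerator $4s_j^2$ compensates for it. So the densities are bounded uniformly in $a$ and converge almost everywhere. Dominated convergence gives \eqref{goal} at $a_0$. This completes the proof of Theorem \ref{expansion}.\qed

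\subsection{The Borodin-Bufetov-Corwin identity}\label{bbcsec}

\begin{proof}[Proof of Corollary \ref{bbc}]
Let $a=0$. Lemma \ref{pairform} still holds with the same proof. Terms with $p_{m_i}=v_{l_j}$ vanish because $P=0$. A pole of $\rho$ on the line $\Real u=\lambda/2$ is cancelled by the factor $u-u'$ of $P$.

The poles $p_m$ and $v_m$ of $\rho(u,\lambda-u)$ have merged into a simple pole at $m+\half$. By \eqref{res}, its residue is $\half B(m,l)+\half B(l,m)=B(m,l)$, where $l=\lambda-1-m$. Also $\chi(m,l)=\one_{m>l}$. So the atoms of \eqref{mu} are exactly the residues of $\rho$ in the strip $\lambda/2<\Real u<\lambda-\half+\epsilon$.

In \eqref{pairformeq} we can therefore, for one pair at a time, discard the atoms and move the contour to $\Real u=\lambda-\half+\epsilon$. If $\epsilon<\half$, all endpoints keep a positive real part, so no pole of $P$ is met. For small $\epsilon$ the strings stay in the tube where $F$ is holomorphic. With $u=w+\lambda-\half$ we have
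\[
\rho\big(w+\lambda-\half,\half-w\big)=4^\lambda\,\frac{(w+\half)_{\lambda-1}}{4\,(w)_\lambda}.
\]
Insert this into Theorem \ref{expansion} and divide by $2^k$. Exchanging the two entries of each pair gives the sign $(-1)^\ell$. Sorting the lengths into a partition gives $1/\Aut\lambda$.
\end{proof}

\begin{remark}\label{twosided}
Holomorphy of $F$ for $\Real z_j\ge0$ is not enough in Corollary \ref{bbc}. Take $k=2$, $0<\epsilon<a<\half$ and $F=e^{\vec z\cdot\vec z}\prod_jz_j/(z_j+a)$. The left side is then evaluated by Theorem \ref{expansion} with parameter $a$, in which the atom $(p_1,v_0)$ has $\mu$-mass $B(1,0)$. Centering the contours on the right side gives the same integrals, but by \eqref{res} it gives this atom only the mass $\half B(1,0)$. When the boundary pole lies inside the tube, Theorem \ref{expansion} is the correct replacement.
\end{remark}

\end{document}
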